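\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\scro}{\mathcal{O}}
\newcommand{\symp}{\operatorname{Symp}}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\gw}[1]{\langle #1 \rangle}

\begin{document}

\title{Cup products and non-symplectic loops of diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Smirnov's theorem that many complex surfaces
carry loops of diffeomorphisms which cannot be deformed to loops of
symplectomorphisms. The obstruction is the cube of a single cohomology class.
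\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Let $X$ be the minimal resolution of a closed algebraic surface with one
ordinary double point, and let $C \subset X$ be the exceptional
$(-2)$-curve. Assume that
\begin{equation}\label{eq:assumptions}
\pi_1(X) = 0,\quad p_g(X) > 1,\quad p_g(X) > h^0(\scro(K_X - C)).
\end{equation}
These conditions hold, for instance, for the resolution of a one-nodal
quintic in $\cc\mathrm{P}^3$. The purpose of this note is to give a simple
proof of the following result.

\begin{theorem}[Smirnov, \cite{Sm}]\label{thm:main}
If \eqref{eq:assumptions} holds, then for every symplectic form $\omega$
on $X$ the homomorphism $\pi_1(\symp(X,\omega)) \to \pi_1(\diff(X))$ is not
surjective.
\end{theorem}

In \cite{Sm} the nodal surface is also assumed to have a global smoothing;
we shall not need one.
\smallskip

By clutching, elements of $\pi_1(\diff(X))$ correspond to smooth bundles
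$P \to S^2$ with one fiber identified with $X$. A bundle that comes from a
loop in $\symp(X,\omega)$ is called Hamiltonian. (As $\pi_1(X)=0$, every
loop of symplectomorphisms is Hamiltonian.) We show that such bundles obey
a constraint on cup products. All cohomology is taken with complex
coefficients.

\begin{theorem}\label{thm:cube}
Let $(X,\omega)$ be a closed simply-connected symplectic $4$-manifold, and
let $J$ be an $\omega$-compatible almost-complex structure. Suppose that
$\alpha \in H^2(X)$ satisfies $\alpha^2 = 0$ and vanishes on all
$J$-holomorphic spheres. If $P \to S^2$ is a Hamiltonian bundle with fiber
$(X,\omega)$ and $a \in H^2(P)$ restricts to $\alpha$, then $a^3 = 0$.
\end{theorem}

The proof, given in \S\,\ref{sec:ham}, is a half-page computation with the
associativity of the quantum product and the Seidel isomorphism. In
\S\,\ref{sec:bundle} we write down a bundle in which every
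$\alpha \in H^2(X)$ has an extension with $\int a^3 = \alpha(C)^3$. It then
remains to find a class $\alpha$ as in Theorem \ref{thm:cube} with
$\alpha(C) \neq 0$, and the minimal model of $X$ supplies one.
\smallskip

Smirnov builds his bundle from the Atiyah flop. Following Kronheimer
\cite{K}, he computes its family Seiberg-Witten invariant by analyzing the
deformation complex of a monopole along a family of K\"ahler surfaces. Lin
\cite{Lin} later used a gluing formula for family Seiberg-Witten invariants
to prove a more general theorem, which covers all closed symplectic
$4$-manifolds containing a smooth sphere of square $-1$ or $-2$. Our proof
involves no family Seiberg-Witten invariants, and no moduli space has to be
computed. Gauge theory appears only in \S\,\ref{sec:proof}, through
classical facts about curves and spheres in a single $4$-manifold.
\smallskip

The bundle of \S\,\ref{sec:bundle} is not new: it is Lin's $A_1$-family in
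other coordinates. That its cohomology ring differs from that of
$S^2 \times X$ was observed by Kronheimer, as recorded in \cite{Lin}. The
closest precursor of Theorem \ref{thm:cube} is due to McDuff
\cite[Th.\,1.2]{M1}, who extended a remark of Seidel: the cohomology ring
of a Hamiltonian bundle over $S^2$ splits if the vertical Gromov-Witten
invariants of the \emph{total space} vanish. See also
\cite[Prop.\,3.23]{M1}. The idea of combining associativity with the Seidel
isomorphism is taken from \cite{M1,M2}. What Theorem \ref{thm:cube} adds is
that its hypothesis concerns one class on one fiber. This matters because
spheres of Chern number zero may occur in other fibers, and we have no
information about their count. Quantum products were used earlier to compare
$\pi_1(\symp)$ with $\pi_1(\diff)$ by Seidel \cite{Se2}, for products of
projective spaces.

\section{Gromov-Witten invariants}\label{sec:gw}
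This section recalls standard material; see \cite{M1} or
\cite[Ch.\,7 and 11]{MS}. Let $(X,\omega)$ and $J$ be as in Theorem
\ref{thm:cube}, let $P \to S^2$ be a Hamiltonian bundle, and let
$\iota \colon X \to P$ be the inclusion of the fiber. Since $X$ has no odd
cohomology, the spectral sequence of $P$ degenerates, and we may set
\[
I = \ker \iota^{*} = \operatorname{im} \iota_{!} \subset H^{*}(P),\qquad
u = \iota_{!}(1) \in I.
\]
By the projection formula, $I$ is an ideal, $I \cdot I = 0$, and $I$ is its
own orthogonal complement under the Poincar\'e pairing. A class in
$H_2(P;\zz)$ is called \emph{vertical} if $u$ vanishes on it, and a
\emph{section class} if $u$ takes the value $1$. The letters $A$ and $\sigma$
always denote a vertical class and a section class, respectively.
\smallskip

Choose a symplectic form $\Omega$ on $P$ extending the forms on the fibers,
and an $\Omega$-compatible almost-complex structure that extends $J$ and makes
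the projection to $S^2$ holomorphic. For $D \in H_2(P;\zz)$, let
$\gw{\xi,\eta}_D$ and $\gw{\xi,\eta,\zeta}_D$ be the genus-zero Gromov-Witten
invariants of $P$, and define $(\xi * \eta)_D \in H^{*}(P)$ by
\[
\int_P (\xi * \eta)_D\, \zeta = \gw{\xi,\eta,\zeta}_D
\quad \text{for all $\zeta \in H^{*}(P)$.}
\]
The invariants are symmetric and multilinear, and have the following
properties.
\smallskip

\noindent(a) \emph{Divisor axiom.} We have $(\xi * \eta)_0 = \xi\eta$. If
$D \neq 0$ and $b \in H^2(P)$, then
$\gw{b,\xi,\eta}_D = b(D)\,\gw{\xi,\eta}_D$.
\smallskip

\noindent(b) \emph{Effectivity.} If an invariant in class $D$ is non-zero,
then $D$ is represented by a holomorphic stable map of genus zero. If one of
the entries lies in $I = \operatorname{im}\iota_{!}$, the map can be chosen to
meet $X$. In particular, $u(D) \geq 0$, and $\Omega(D) > 0$ unless $D = 0$.
Only finitely many such $D$ have area below a given bound.
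\smallskip

\noindent(c) \emph{Associativity.} The sum
$\sum_{D' + D'' = D} \int_P (\xi_1 * \xi_2)_{D'} (\xi_3 * \xi_4)_{D''}$ is
symmetric in $\xi_1,\ldots,\xi_4$. When $D = \sigma$, property (b) forces one
of $D', D''$ to be vertical, so this symmetric expression reads
\begin{equation}\label{eq:wdvv}
\sum_A \gw{(\xi_1 * \xi_2)_A, \xi_3, \xi_4}_{\sigma - A} +
\sum_A \gw{\xi_1, \xi_2, (\xi_3 * \xi_4)_A}_{\sigma - A}.
\end{equation}

Finally, let $\Lambda$ be the field of formal series
$\sum_k c_k T^{\lambda_k}$ with $c_k \in \cc$, $\lambda_k \in \rr$ and
$\lambda_k \to +\infty$.

\begin{theorem}[Seidel \cite{Se1}, Lalonde-McDuff-Polterovich \cite{LMP},
McDuff \cite{M1}]\label{thm:seidel}
The $\Lambda$-bilinear form on $I \otimes \Lambda$ defined by
\[
\Phi(\xi,\eta) = \sum_{\sigma} \gw{\xi,\eta}_{\sigma}\, T^{\Omega(\sigma)},
\qquad \xi, \eta \in I,
\]
is non-degenerate.
\end{theorem}

This is the invertibility of the Seidel operator $\Psi$ of
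\cite[\S\,2.1]{M1}. Indeed, after the substitution
$e^{-B} \mapsto T^{\omega(B)}$ in the Novikov ring,
$\Phi(\iota_{!}x,\iota_{!}y)$ equals $\Psi(x) \cdot y$ times a fixed power
of $T$.

\section{Cubes in Hamiltonian bundles}\label{sec:ham}
\begin{proof}[Proof of Theorem \ref{thm:cube}]
We first note that, for $\xi \in H^{*}(P)$ and $\eta \in I$,
\begin{equation}\label{eq:classical}
(u * \xi)_A = 0 \quad\text{and}\quad (a * \eta)_A = 0
\qquad \text{whenever $A \neq 0$.}
\end{equation}
The first equality follows from (a), since $u(A) = 0$. If the second failed,
then by (b) the class $A$ would be represented by a stable map meeting $X$.
Being vertical, this map would lie in $X$. Then $a(A) = 0$ by the assumption on
$\alpha$, and (a) would give $(a * \eta)_A = 0$ after all.
\smallskip

Put $y_A = (a * a)_A$. All these classes lie in $I$. For $y_0 = a^2$, this is
the assumption $\alpha^2 = 0$. For $A \neq 0$, it holds because
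$\int_P y_A\, \eta = \int_P (a * \eta)_A\, a = 0$ for every $\eta \in I$.
\smallskip

Now let $\eta \in I$, and equate the values of \eqref{eq:wdvv} on
$(a,\xi,u,\eta)$ and on $(a,\eta,u,\xi)$. By \eqref{eq:classical}, the result is
\[
\sum_A \gw{(a * \xi)_A, u, \eta}_{\sigma - A} + \gw{a,\xi,u\eta}_{\sigma}
= \gw{a\eta,u,\xi}_{\sigma} + \gw{a,\eta,u\xi}_{\sigma}.
\]
Since $u\eta = 0$, the divisor axiom turns this into
\begin{equation}\label{eq:key}
\sum_A \gw{(a * \xi)_A, \eta}_{\sigma - A}
= \gw{\xi, a\eta}_{\sigma} + a(\sigma)\, \gw{u\xi, \eta}_{\sigma}.
\end{equation}
We use \eqref{eq:key} twice. Taking $\xi \in I$, so that $u\xi = 0$ and only
$A = 0$ contributes, we get
\begin{equation}\label{eq:adjoint}
\gw{a\xi,\eta}_{\sigma} = \gw{\xi,a\eta}_{\sigma}
\qquad \text{for all $\xi,\eta \in I$ and all $\sigma$.}
\end{equation}
Taking $\xi = a$, replacing $\eta$ by $a\eta$, and moving the factor $a$ with
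the help of \eqref{eq:adjoint}, we get
\[
\sum_A \gw{a\,y_A, \eta}_{\sigma - A}
= \gw{a, a^2\eta}_{\sigma} + a(\sigma)\, \gw{ua^2, \eta}_{\sigma}.
\]
The right-hand side is zero, because $a^2\eta$ and $ua^2$ belong to
$I \cdot I = 0$. Multiplying by $T^{\Omega(\sigma)}$ and summing over $\sigma$
gives
\[
\Phi(z,\eta) = 0 \ \text{ for all $\eta \in I$,} \qquad \text{where }
z = \sum_A a\,y_A\, T^{\Omega(A)} \in I \otimes \Lambda.
\]
By Theorem \ref{thm:seidel}, $z = 0$. By (b), the coefficient of $T^0$ in $z$
is $a\,y_0 = a^3$.
\end{proof}

\section{The bundle of a $(-2)$-sphere}\label{sec:bundle}
\begin{lemma}\label{lem:bundle}
Let $C$ be a smoothly embedded sphere of square $-2$ in a closed oriented
$4$-manifold $X$. There is a smooth bundle $P \to S^2$ with fiber $X$ such that
every $\alpha \in H^2(X)$ extends to a class $a \in H^2(P)$ with
$\int_P a^3 = \alpha(C)^3$.
\end{lemma}

\begin{proof}
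View $S^2$ as the unit sphere in $\rr^3$. Let $L$ be the Hermitian line bundle
over $Q = S^2 \times S^2$ whose fiber at $(x,y)$ is
$\operatorname{Hom}_{\cc}(T_y S^2, T_x S^2)$. It has bidegree $(2,-2)$, so
$\int_Q c_1(L)^2 = -8$. Let $V$ be its unit disk bundle, fibered over $S^2$ by
the coordinate $x$. Each fiber of $V \to S^2$ is a disk bundle of Euler number
$-2$ over the sphere. We identify one of them with a closed tubular neighborhood
$N$ of $C$.

A point of $\partial V$ over $(x,y)$ is an orientation-preserving isometry
$T_y S^2 \to T_x S^2$. It extends uniquely to a rotation $g \in \SO(3)$ with
$g(y) = x$, and the pair $(x,g)$ determines the point. This gives a
trivialization $\partial V = S^2 \times \SO(3) = S^2 \times \partial N$ over
$S^2$. Hence
\[
P = V \cup_{S^2 \times \partial N} (S^2 \times Y),\qquad
Y = X - \operatorname{int} N,
\]
is a smooth bundle over $S^2$ with fiber $X$.

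Let $q \in H^2(P)$ be Poincar\'e dual to the zero section $Q \subset V$. It
restricts to the class $c \in H^2(X)$ dual to $C$, and
$\int_P q^3 = \int_Q c_1(L)^2 = -8$. Write $\alpha = \beta + \lambda c$ with
$\lambda = -\alpha(C)/2$. Then $\beta(C) = 0$, so $\beta$ is represented by a
closed form supported in the interior of $Y$. Pull this form back to
$S^2 \times Y$ and extend it by zero to obtain a class $b \in H^2(P)$. We have
$b^3 = 0$ because $\dim Y = 4$, and $bq = 0$ because the form vanishes near $Q$.
Thus $a = b + \lambda q$ extends $\alpha$, and
$\int_P a^3 = -8\lambda^3 = \alpha(C)^3$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Let $X$ and $C$ satisfy \eqref{eq:assumptions}, and let $\omega$ be any
symplectic form on $X$. The surface $X$ is K\"ahler, with non-negative Kodaira
dimension and $b^{+} = 2p_g + 1 > 1$. The form $\omega$ necessarily induces the
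complex orientation.\footnote{Noether's formula $c_1^2 + c_2 = 12(1 + p_g)$ and
the inequality $c_1^2 \leq 3c_2$ give $b^{-} \geq p_g > 1$. With the opposite
orientation, $X$ would therefore be a symplectic manifold with $b^{+} > 1$
containing a smooth sphere of square $+2$. There are no such manifolds; see
\cite[\S\,2.4]{GS}.} Let $f \colon X \to X_{\min}$ be the contraction onto the
minimal model. To control the holomorphic spheres of $(X,\omega)$ we use two
classical results.

\begin{theorem}[Taubes, \cite{T1,T2}]\label{thm:taubes}
On a closed symplectic $4$-manifold with $b^{+} > 1$ and with any compatible
$J$, the class $-c_1$ is Poincar\'e dual to a finite, possibly empty, sum of
irreducible $J$-holomorphic curves with positive multiplicities.
\end{theorem}

\begin{theorem}[Brussee {\cite[Th.\,1]{Br}}, Friedman-Morgan \cite{FM}]
\label{thm:brussee}
In a K\"ahler surface of non-negative Kodaira dimension, a smoothly embedded
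sphere of square $-1$ is homologous, up to sign, to an exceptional divisor. In
particular, its class maps to zero in the minimal model.
\end{theorem}

The following consequence is well known.

\begin{lemma}\label{lem:spheres}
For a generic $\omega$-compatible $J$, the class of every $J$-holomorphic sphere
in $X$ lies in the kernel of $f_{*}$.
\end{lemma}

\begin{proof}
It suffices to consider a simple sphere; let $E$ be its class. As $J$ is
generic, the moduli space has dimension $2c_1(E) - 2 \geq 0$, where
$c_1 = c_1(X,\omega)$. So the sphere has negative intersection with the curve of
Theorem \ref{thm:taubes}. By positivity of intersections, it is a component of
that curve and $E^2 < 0$. The adjunction inequality
\cite[\S\,2.6]{MS} states that $E^2 \geq c_1(E) - 2$, with equality only for
embedded spheres. Since $c_1(E) \geq 1$, the sphere is embedded and $E^2 = -1$.
Now apply Theorem \ref{thm:brussee}.
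\end{proof}

Every holomorphic $2$-form on $X$ is pulled back from $X_{\min}$, so as a section
of $K_X$ it vanishes along each curve contracted by $f$. The last condition in
\eqref{eq:assumptions} provides a section that does not vanish identically on
$C$. Therefore $f(C)$ is a curve.
\smallskip

On $X_{\min}$, take a K\"ahler class $\kappa$ and the class $\theta$ of the real
part of a non-zero holomorphic $2$-form. Then $\kappa\theta = 0$ and
$\theta^2 > 0$, and we rescale so that $\theta^2 = \kappa^2$. Set
\[
\alpha = f^{*}(\kappa + i\theta) \in H^2(X).
\]
We have $\alpha^2 = 0$, and by Lemma \ref{lem:spheres} the class $\alpha$
vanishes on all $J$-holomorphic spheres for a generic $J$. Moreover,
$\operatorname{Re} \alpha(C) = \kappa(f_{*}[C]) > 0$. In the bundle $P$ of Lemma
\ref{lem:bundle}, the class $\alpha$ thus has an extension $a$ with
\[
\int_P a^3 = \alpha(C)^3 \neq 0.
\]
By Theorem \ref{thm:cube}, $P$ is not Hamiltonian. Its clutching loop is
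therefore not in the image of $\pi_1(\symp(X,\omega))$, and Theorem
\ref{thm:main} is proved. \qed

\begin{remark}
The loop does not depend on $\omega$, and no non-zero power of it lies in the
image of $\pi_1(\symp(X,\omega))$. Indeed, its $k$-th power corresponds to the
pull-back of $P$ by a map $S^2 \to S^2$ of degree $k$, and this multiplies
$\int a^3$ by $k$.
\end{remark}

\end{document}
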